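# A short proof of Bufetov's finiteness theorem for ergodic measures on infinite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bufetov proved that an ergodic unitarily invariant measure on infinite Hermitian, or infinite complex, matrices is finite if its projection to some finite corner is locally finite. We give an elementary half-page proof that covers both cases at once. The asymptotic frequency of bounded diagonal blocks is a nonzero invariant square-integrable function, and an infinite ergodic measure admits no such function. The same argument applies to non-ergodic measures, to σ-finite corner projections, and to all ten classical series of matrix spaces.

## 1. Introduction

Let $\mathrm{Mat}$ be the space of complex matrices $x=(x_{ij})_{i,j\ge1}$, with the product topology, and let $H$ be its subspace of Hermitian matrices. Let $U(\infty)=\bigcup_N U(N)$, where each $u\in U(N)$ is extended to an infinite matrix by the identity. In Sections 1 and 2, the pair $(X,G)$ is either of the following:

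- $X=H$ and $G=U(\infty)$, acting by $x\mapsto uxu^{-1}$;
- $X=\mathrm{Mat}$ and $G=U(\infty)\times U(\infty)$, acting by $x\mapsto uxv^{-1}$.

A $G$-invariant measure, finite or infinite, is *ergodic* if every $G$-invariant Borel set is null or has null complement. Throughout, "invariant" means exactly invariant, not merely invariant modulo null sets.

**Theorem 1** (Bufetov [B1]). *Let $\nu$ be an ergodic $G$-invariant Borel measure on $X$. Suppose that, for some $m\ge1$,*

$$
\nu\{x:\ |x_{ij}|\le R\ \text{ for all } i,j\le m\}<\infty\qquad\text{for every }R>0. \tag{1}
$$

*Then $\nu(X)<\infty$.*

This statement comprises both main theorems of [B1]: Theorems 1 and 2 of the arXiv version, which are Theorems 1.1 and 1.3 of the journal version. It implies that the infinite Hua–Pickrell measures of Borodin and Olshanski [BO], and the infinite Pickrell measures, have finite ergodic components. Their ergodic decompositions were later described in [Q] and [B3].

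### The previous proof

The only earlier proof I know is the one in [B1], which the later paper [B3] quotes. It has four stages.

1. An ergodic measure is shown to be finite if the orbital measures of almost every matrix form a weakly precompact family. This uses the equivalence of ergodicity and indecomposability from [B2].
2. Precompactness is deduced from growth bounds on the corners of the matrix. This uses the limit theorems for orbital measures of Olshanski and Vershik [OV] for $H$, and of Rabaoui [R] for $\mathrm{Mat}$.
3. The growth bounds are proved for finite invariant measures. This uses the classification of ergodic probability measures [P, OV] and the ergodic decomposition theorem [BO, B2].
4. The bounds are transferred to $\nu$ by means of Rohlin's conditional measures and a permutation of rows and columns.

There are related results in other settings, which are not used here. Wassermann's "forbidding theorem" excludes certain infinite harmonic functions on multiplicative branching graphs; see [S, §4]. Tsankov [T], extending work of Nessonov [N], shows that ergodic nonsingular actions of the full symmetric group and of similar groups are induced from probability-preserving actions. His proof uses the classification of their unitary representations.

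### What is new

Section 2 proves Theorem 1 without any of the four stages above. It uses no orbital measures, Haar measure, eigenvalues, conditional measures, classification or ergodic theorem. Its only nontrivial input is the Riesz–Fischer theorem: a Cauchy sequence in $L^2$ converges, and a subsequence converges almost everywhere to the same limit.

The one computation in the proof is classical. It is the mean-square proof of the law of large numbers for exchangeable events, as in de Finetti [dF]. The observation made here is that this computation does not need the total mass to be finite, and that for diagonal blocks its limit is nonzero and invariant under the whole group $G$.

Section 3, which is not needed for Theorem 1, records what else the argument gives.

- Without ergodicity, $X$ splits into countably many invariant sets of finite measure.
- Condition (1) can be weakened to σ-finiteness of the corner projection.
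- The theorem holds for the matrix spaces of all ten classical series. An extension to the ten series is stated as an expectation in [B1].

## 2. Proof of Theorem 1

We may assume $\nu\neq0$. Split the indices into consecutive intervals $I_k=\{(k-1)m+1,\dots,km\}$. For $R>0$, let

$$
A_k=\{x\in X:\ |x_{ij}|\le R\ \text{ for all } i,j\in I_k\},\qquad k=1,2,\dots
$$

These sets have two properties.

**(P)** *If $k\ne l$, some $g\in G$ satisfies $gA_1=A_k$ and $gA_2=A_l$.* Indeed, conjugate by the matrix of a finitely supported permutation that takes $I_1$ to $I_k$ and $I_2$ to $I_l$.

**(F)** *Each $g\in G$ satisfies $gA_k=A_k$ for all but finitely many $k$.* Indeed, if $u,v\in U(N)$, then $(uxv^{-1})_{ij}=x_{ij}$ whenever both $i>N$ and $j>N$.

By (P), the numbers

$$
a=\nu(A_k),\qquad b=\nu(A_k\cap A_l)\quad(k\ne l)
$$

do not depend on $k$ and $l$. By (1), they are finite. As $R\to\infty$, the set $A_1\cap A_2$ increases to $X$, so we can fix $R$ with $b>0$.

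Put $f_n=\frac1n\sum_{k=1}^n\mathbf 1_{A_k}\in L^2(\nu)$. For $n\le N$,

$$
\langle f_n,f_N\rangle=\frac{na+(nN-n)b}{nN}=b+\frac{a-b}{N}. \tag{2}
$$

Consequently

$$
\|f_n\|^2\to b,\qquad \|f_n-f_N\|^2=(a-b)\Big(\frac1n-\frac1N\Big).
$$

So $(f_n)$ converges in $L^2(\nu)$, and some subsequence $(f_{n_j})$ converges almost everywhere to the same limit. Define, for **every** $x\in X$,

$$
f(x)=\limsup_{j\to\infty}f_{n_j}(x).
$$

Then $f:X\to[0,1]$ is a Borel function, and $\int f^2\,d\nu=b$.

By (F), for each $g\in G$ there is a constant $C_g$ such that $|f_n(gx)-f_n(x)|\le C_g/n$ for all $x$ and $n$. Hence $f(gx)=f(x)$ for all $g$ and all $x$.

Since $b>0$, there is an $\varepsilon>0$ for which the invariant Borel set $E=\{f>\varepsilon\}$ has positive measure. By ergodicity its complement is null, so

$$
\nu(X)=\nu(E)\le\varepsilon^{-2}\int f^2\,d\nu=\varepsilon^{-2}b<\infty. \qquad\blacksquare
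$$

## 3. Further consequences of the argument

### 3.1. A general statement

**Theorem 2.** *Let a group $G$ act by measurable, measure-preserving transformations on a measure space $(X,\nu)$. For each $R\in\mathbb N$, let $A^R_1,A^R_2,\dots$ be sets of finite measure satisfying* (P) *and* (F). *Assume that*

$$
\bigcup_{R}\,(A_1^R\cap A_2^R)=X. \tag{3}
$$

*Then $X$ can be partitioned into countably many invariant measurable sets of finite measure. In particular, if $\nu$ is ergodic, then it is finite.*

*Proof.* For each $R$, the construction of Section 2 gives an invariant function $f^R\ge0$ that is the $L^2(\nu)$-limit of the averages $f^R_n=\frac1n\sum_{k\le n}\mathbf 1_{A_k^R}$. That construction did not use ergodicity or the positivity of $b$.

The sets $\{f^R>1/q\}$, for $R,q\in\mathbb N$, are invariant and have finite measure. The complement of their union is the invariant set

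$$
Z=\{x:\ f^R(x)=0\ \text{ for all }R\}.
$$

The restriction of $\nu$ to $Z$ is again an invariant measure, so (2) applies to it, with its own values of $a$ and $b$. This gives

$$
\nu(Z\cap A_1^R\cap A_2^R)=\lim_{n\to\infty}\int_Z(f_n^R)^2\,d\nu=\int_Z(f^R)^2\,d\nu=0 .
$$

By (3), $\nu(Z)=0$. Thus $X$ is a countable union of invariant sets of finite measure. Taking successive differences gives a partition. ∎

Hypothesis (3) cannot simply be dropped. Counting measure on $\mathbb N$ is infinite and ergodic under the finitely supported permutations, and the sets $A_k=\{k\}$ satisfy (P) and (F). In this example $b=0$.

### 3.2. The ten series

For $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, let $u$ and $v$ range over $O(\infty)$, $U(\infty)$, $Sp(\infty)$, respectively. Consider the following ten spaces of infinite matrices.

| Matrices | $\mathbb F$ | Action |
|---|---|---|
| all | $\mathbb R,\mathbb C,\mathbb H$ | $x\mapsto uxv^{-1}$ |
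| $x^*=x$ | $\mathbb R,\mathbb C,\mathbb H$ | $x\mapsto uxu^{-1}$ |
| $x^*=-x$ | $\mathbb R,\mathbb H$ | $x\mapsto uxu^{-1}$ |
| $x^{\mathsf T}=x$ | $\mathbb C$ | $x\mapsto uxu^{\mathsf T}$ |
| $x^{\mathsf T}=-x$ | $\mathbb C$ | $x\mapsto uxu^{\mathsf T}$ |

**Corollary 3.** *Let $X$ be one of these spaces, and let $\nu$ be an invariant Borel measure on $X$. Suppose that, for some $m$, the image of $\nu$ under $x\mapsto(x_{ij})_{i,j\le m}$ is σ-finite. Then $X$ can be partitioned into countably many invariant Borel sets of finite measure. If $\nu$ is ergodic, then it is finite.*

*Proof.* Choose Borel sets $D_1\subset D_2\subset\cdots$ that have finite image measure and exhaust the $m\times m$ matrices. Let

$$
A_k^R=\{x\in X:\ (x_{ij})_{i,j\in I_k}\in D_R\}.
$$

Each of the ten actions includes conjugation by the matrices of finitely supported permutations. Choosing the permutation to be increasing on each of $I_1$ and $I_2$ gives (P). In particular, $\nu(A_k^R)=\nu(A_1^R)<\infty$. Property (F) holds as in Section 2. Condition (3) holds because the sets $D_R$ increase and exhaust the $m\times m$ matrices. Now apply Theorem 2. ∎

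### 3.3. Ergodic decomposition

Finally we recover Corollaries 1 and 2 of [B1], without using a decomposition theorem for infinite measures.

Let $(X,G)$ be as in Section 1. Let $\mathcal E$ be the set of ergodic invariant Borel probability measures on $X$, with the σ-algebra generated by the maps $\eta\mapsto\eta(B)$ for Borel $B\subset X$. Say that a measure $\lambda$ on $\mathcal E$ *represents* $\nu$ if

$$
\nu(B)=\int_{\mathcal E}\eta(B)\,d\lambda(\eta)\qquad\text{for every Borel set }B\subset X.
$$

Here, and only here, we use the ergodic decomposition theorem for finite measures: *every finite invariant Borel measure on $X$ is represented by exactly one measure on $\mathcal E$.* After normalization, this is [B2, Theorem 1] with the trivial cocycle. For $H$ it is due to Borodin and Olshanski [BO].

**Corollary 4.** *Let $\nu$ be an invariant Borel measure on $X$ that satisfies (1) or, more generally, has a σ-finite corner projection. Then exactly one measure on $\mathcal E$ represents $\nu$, and this measure is σ-finite.*

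*Proof.* Let $X=\bigsqcup_i X_i$ be the partition given by Corollary 3. By ergodicity, the measurable sets $\mathcal E_i=\{\eta\in\mathcal E:\eta(X_i)=1\}$ partition $\mathcal E$.

Let $\lambda_i$ represent the finite invariant measure $\nu|_{X_i}$. Taking $B=X$ and $B=X\setminus X_i$ shows that $\lambda_i$ is finite and is carried by $\mathcal E_i$. Hence $\sum_i\lambda_i$ is σ-finite and represents $\nu$.

Conversely, if $\lambda$ represents $\nu$, then $\lambda|_{\mathcal E_i}$ represents $\nu|_{X_i}$. Therefore $\lambda|_{\mathcal E_i}=\lambda_i$ for every $i$. ∎
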